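\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Qt}{\widetilde{Q}}

\title{Hausdorff and Constructive Dimension Faithfulness\\ of General Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of covering sets is faithful for a notion of dimension if restricting covers to that family never changes the dimension. Nandakumar, Pulari and Akhil S proved that Hausdorff and constructive faithfulness are equivalent for computable Cantor coverings. They conjectured that this holds for every family with computable diameters in Euclidean space.

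We prove a relativised form of the equivalence for every family of Borel covering sets in a complete separable metric space. Such a family is Hausdorff faithful if and only if it is constructively faithful relative to all oracles in a Turing cone. The proof rests on a geometric characterisation of faithful families, which also shows that faithfulness can be tested on sets of arbitrarily small dimension.

Without oracles, we extend the equivalence from Cantor coverings to all computable $\Qt$-coverings with finite digit sets, in which intervals are divided in arbitrary proportions.

Finally, we disprove both implications of the conjecture in every $\R^d$, using decidable families of dyadic cubes. No fixed hyperarithmetical oracle restores either implication.
\end{abstract}

\section{Introduction}

\subsection{Faithfulness for Hausdorff dimension}

A system for representing real numbers comes with a family of cylinders, and it is convenient to measure the size of a set using only these cylinders. More generally, a family $\Phi$ of covering sets defines a dimension $\dim_\Phi$, in which only covers drawn from $\Phi$ are admitted. The family is \emph{Hausdorff faithful} if $\dim_\Phi$ equals Hausdorff dimension on all sets.

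Dyadic intervals are faithful by the work of Besicovitch \cite{Bes}. Continued fraction cylinders are not, by a result of Peres and Torbin (see \cite{AILT}). Exact criteria were found by Albeverio, Ivanenko, Lebid and Torbin \cite{AILT} for Cantor series, and by Liu and Zhang \cite{LZ} for $Q_\infty$-expansions. For $Q^*$-expansions and the more general $\Qt$-expansions, sufficient conditions are given by Ibragim and Torbin \cite{IT} and by Torbin and Vasylenko \cite{TV}. For an arbitrary family, \cite[Lemma 1]{AILT} restates faithfulness as an inequality between the two Hausdorff measures on all sets. The practical test \cite[Lemma 2]{AILT} asks that every short interval have an efficient cover from $\Phi$, and is only sufficient.

\subsection{Faithfulness for constructive dimension}

Constructive dimension \cite{Lutz,May} measures the rate of information in an individual point. It does not depend on the choice of an integer base \cite{HM}, but it can change on passing to continued fractions \cite{NAV}. Nandakumar, Pulari and Akhil S \cite{NPA} placed these facts in a common framework. They defined constructive $\Phi$-dimension and extended the point-to-set principle \cite{LL,LLM} to it. They then proved that a computable Cantor covering is Hausdorff faithful exactly when it is constructively faithful. Conjecture~1 of the arXiv version of \cite{NPA} asserts the same for every family with computable diameters over a Euclidean space.

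The point-to-set principle does not give such an equivalence, even with oracles. It supplies an oracle for each set separately, whereas relativised faithfulness needs one oracle that serves all sets at once. The argument of \cite{NPA} uses a special feature of Cantor coverings: the available scales are the same at every point, so a point can be exchanged for another with the same growth of Kolmogorov complexity. This feature is lost as soon as cylinders of the same rank have different lengths.

\subsection{Our results}

We first characterise Hausdorff faithfulness for all Borel families (Theorem~\ref{thm:char}). A family is faithful if and only if, for all $0<s<t$, the space splits into countably many parts such that every subset $E$ of a part has $t$-dimensional $\Phi$-content at most $|E|^s$. Thus the usual sufficient test has a converse, once a countable decomposition is allowed. It also follows that a family which gives the correct dimension to all sets of dimension below some $\varepsilon>0$ gives the correct dimension to every set.

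From this we obtain the general equivalence (Theorem~\ref{thm:cone}). A Borel family is Hausdorff faithful if and only if there is an oracle $A_0$ such that the family is constructively faithful relative to every $A\ge_T A_0$. No assumption is made on the shape, nesting or computability of the covering sets.

We next show that no oracle is needed for computable $\Qt$-coverings with finite digit sets (Theorem~\ref{thm:Q}). The equivalence theorem of \cite{NPA} is the special case in which every division is into equal parts.

In general an oracle is needed (Theorem~\ref{thm:counter}). In each $\R^d$ there is a decidable family of dyadic cubes that is constructively faithful, but gives $\Phi$-dimension $d$ to a set of Hausdorff dimension $0$. There is another that is Hausdorff faithful, but gives constructive $\Phi$-dimension $d$ to a point of constructive dimension $0$. So the conjecture fails in both directions, by the largest possible margin.

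\subsection{Organisation of the paper}

After the preliminaries in Section~\ref{sec:prelim}, the paper has two parts, which can be read independently.

\medskip\noindent\textbf{Part I: Arbitrary Borel coverings.} Section~\ref{sec:char} proves the geometric characterisation. Section~\ref{sec:cone} deduces the equivalence on a cone of oracles.

\medskip\noindent\textbf{Part II: Computable coverings.} Section~\ref{sec:Q} treats $\Qt$-coverings. Section~\ref{sec:counter} constructs the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $\X$ is a nonempty Borel subset of a complete separable metric space, with the induced metric. We write $|E|$ for the diameter of $E$, with $|\emptyset|=0$, and $B(x,r)$ for an open ball in $\X$. A ball always comes with a specified centre and radius. The \emph{$t$-weight} of a countable collection $\{U_i\}$ is $\sum_i|U_i|^t$. We put $\N=\{1,2,\dots\}$. The first $n$ symbols of a sequence $X$ are $X\restr n=X(0)\cdots X(n-1)$, and $K^A$ is prefix-free complexity relative to $A$.

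We use the \emph{$5r$-covering lemma} \cite[Theorem 1.2]{Hei}: any collection of balls with bounded radii has a disjoint subcollection whose five-fold enlargements cover the union of the original collection. Since $\X$ is separable, the subcollection is countable.

\subsection{Hausdorff $\Phi$-dimension}

\begin{definition}[\cite{NPA}]
A \emph{family of covering sets} is a countable family $\Phi$ of subsets of $\X$ such that each point lies in members of arbitrarily small diameter.
\end{definition}

We call $\Phi$ a \emph{Borel family} if its members are Borel sets. For $t>0$, the \emph{$\Phi$-content} of $E\subseteq\X$ is
\[
\CC^t(E)=\inf\Big\{\sum_i|U_i|^t : E\subseteq\bigcup_iU_i,\ U_i\in\Phi\Big\}.
\]
Allowing arbitrary sets $U_i$ gives the Hausdorff content $\HH^t_\infty$. Both are outer measures that vanish on countable sets. A cover of small weight consists of small sets, so the usual definitions of dimension amount to
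\[
\dim_\Phi(F)=\inf\{t>0:\CC^t(F)=0\},\qquad \dim(F)=\inf\{t>0:\HH^t_\infty(F)=0\}.
\]
Clearly $\dim(F)\le\dim_\Phi(F)$. The subadditivity of $x\mapsto x^\lambda$ gives
\begin{equation}\label{eq:power}
\CC^t(E)^\lambda\le \CC^{\lambda t}(E)\qquad(0<\lambda\le1).
\end{equation}

\subsection{Constructive $\Phi$-dimension}

Fix an enumeration of $\Phi$. Algorithms refer to members of $\Phi$ by their indices.

\begin{definition}[\cite{NPA}]
An \emph{$A$-effective $s$-null $\Phi$-cover} of $F$ is a sequence of lists of members of $\Phi$, uniformly computably enumerable in $A$, whose $k$th list covers $F$ and has $s$-weight at most $2^{-k}$. The infimum of the $s$ for which one exists is $\cdim^A_\Phi(F)$.
\end{definition}

Fix also a dense sequence in $\X$. A \emph{basic ball} has its centre in this sequence and a rational radius $r$. Using basic balls in place of $\Phi$, each with weight $(2r)^s$, defines $\cdim^A(F)$. Rational exponents suffice in both definitions. We omit $A$ when $A=\emptyset$.

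In $\R^d$ and $[0,1]$ we use rational centres. Then $\cdim^A$ is the usual constructive dimension, and the following facts are standard \cite{Lutz,May,LM,DH}. Dyadic cubes may be used in place of balls. If $X\in(\{0,1\}^d)^\infty$ lists the binary digits of the fractional parts of the coordinates of $x$, then
\[
\cdim^A(x)=\liminf_{n\to\infty}\frac{K^A(X\restr n)}{n}.
\]

For $B\le_T A$ we have $\dim(F)\le\cdim^A(F)\le\cdim^B(F)$, and likewise for $\Phi$-dimensions. We need the point-to-set principles of \cite{LL,LLM,NPA} in the following form. For every $F$ there is an oracle $A_F$ such that
\begin{equation}\label{eq:psp}
\cdim^A(F)=\dim(F)\quad\text{and}\quad\cdim^A_\Phi(F)=\dim_\Phi(F)\qquad\text{for all }A\ge_TA_F.
\end{equation}
Indeed, let $A_F$ list null covers of both kinds for all rational exponents above the respective dimensions.

\begin{definition}
The family $\Phi$ is \emph{Hausdorff faithful} if $\dim_\Phi(F)=\dim(F)$ for all $F\subseteq\X$. It is \emph{$A$-faithful} if $\cdim^A_\Phi(F)=\cdim^A(F)$ for all $F\subseteq\X$. It is \emph{constructively faithful} if it is $\emptyset$-faithful.
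\end{definition}

\section{Hausdorff Faithfulness of Borel Coverings}\label{sec:char}

\subsection{Tame sets and heavy balls}

\begin{definition}
Let $0<s<t$. A set $Y\subseteq\X$ is \emph{$(s,t)$-tame} if $\CC^t(E)\le|E|^s$ for every $E\subseteq Y$.
\end{definition}

Our aim is to split $\X$ into countably many tame sets when $\Phi$ is faithful. For finite Borel measures, decompositions of this kind go back to Rogers and Taylor \cite{RT}. The content $\CC^t$ is not additive, and we use Baire category in place of density theorems.

Fix $0<s<u<t$. Let $\JJ$ consist of the countable unions of $(s,t)$-tame sets. It is a $\sigma$-ideal containing all $\CC^t$-null sets. Define
\[
\overline\CC(E)=\min_{N\in\JJ}\CC^t(E\setminus N),\qquad
h(E)=\min\Big\{1,\ \min_{N\in\JJ}\HH^u_\infty(E\setminus N)\Big\}.
\]
The minima are attained because $\JJ$ is closed under countable unions. Both functions are monotone, and $\overline\CC(E)=0$ if and only if $E\in\JJ$.

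For $V\subseteq\X$, call a ball $B(x,r)$ \emph{$V$-heavy} if $\overline\CC(V\cap B(x,r))>r^s$. Let $V^*$ be the set of points of $V$ that are centres of $V$-heavy balls of arbitrarily small radius.

\begin{lemma}\label{lem:heavy}
For every $V\subseteq\X$, we have $V\setminus V^*\in\JJ$.
\end{lemma}

\begin{proof}
Let $Y_j$ be the set of $x\in V$ such that no $B(x,r)$ with $r\le1/j$ is $V$-heavy. It suffices to show that $Y_j\in\JJ$. Take a countable dense set $D\subseteq Y_j$. There is a single $N\in\JJ$ such that
\[
\CC^t\big((V\cap B(x,r))\setminus N\big)\le r^s\qquad\text{for all $x\in D$ and all rational $0<r\le1/j$.}
\]
Let $E\subseteq Y_j\setminus N$ be nonempty with $|E|<1/j$. For each rational $r\in(|E|,1/j]$, some ball $B(x,r)$ with $x\in D$ contains $E$, so $\CC^t(E)\le r^s$. Hence $\CC^t(E)\le|E|^s$. Thus every subset of $Y_j\setminus N$ of diameter less than $1/j$ is tame. Countably many such subsets cover $Y_j\setminus N$.
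\end{proof}

\subsection{Selection of heavy balls}

We now select heavy balls of bounded total $s$-weight, spread out so that no collection of small weight can be concentrated near all of them. The enlargement of a radius $r$ to $r^{s/u}$ is borrowed from the mass transference principle \cite{BV}. The greedy step is a discrete form of the proof of Frostman's lemma.

\begin{lemma}\label{lem:select}
There is $\kappa>0$, depending only on $u$, with the following property. If $h(V)>0$ and $\delta>0$, then there are finitely many $V$-heavy balls $B(a,r_a)$, $a\in S$, with $r_a<\delta$, such that:
\begin{enumerate}
\item[(i)] $\sum_{a\in S}r_a^s\le2$;
\item[(ii)] if a countable collection $\mathcal W$ of subsets of $\X$ has $u$-weight less than $\kappa h(V)$, then for some $a\in S$ the members of $\mathcal W$ that meet $B(a,r_a)$ have $u$-weight less than $r_a^s$.
\end{enumerate}
\end{lemma}

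\begin{proof}
For each $x\in V^*$ choose a $V$-heavy ball $B(x,r_x)$ with $r_x<\delta$, so small that $\rho_x=r_x^{s/u}$ satisfies $2r_x\le\rho_x\le1$. The $5r$-covering lemma gives a countable $T\subseteq V^*$ such that the balls $B(a,\rho_a)$, $a\in T$, are disjoint and the balls $B(a,5\rho_a)$ cover $V^*$. Going through $T$ greedily, choose a maximal $T'\subseteq T$ subject to
\begin{equation}\label{eq:frost}
\sum_{a\in T'\cap B(y,R),\ \rho_a\le R}\rho_a^u\le2R^u\qquad\text{for all }y\in\X,\ R>0.
\end{equation}
Let $\mu$ put mass $\rho_a^u=r_a^s$ at each $a\in T'$.

Every $b\in T$ lies in a ball $B(y,R)$ with $\rho_b\le R$ and $\mu(B(y,R))\ge R^u$. For $b\in T'$, take $B(b,\rho_b)$. For $b\notin T'$, take a ball at which adding $b$ would violate \eqref{eq:frost}. The corresponding balls $B(y,6R)$ cover $V^*$. If $\mu(\X)<\infty$, their radii are bounded, so there are disjoint ones $B(y_i,6R_i)$ such that the balls $B(y_i,30R_i)$ cover $V^*$. By Lemma~\ref{lem:heavy},
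\[
h(V)\le\HH^u_\infty(V^*)\le\sum_i(60R_i)^u\le60^u\mu(\X).
\]
The bound $h(V)\le 60^u\mu(\X)$ is trivial if $\mu(\X)=\infty$. Put $\theta=h(V)/(2\cdot60^u)$. Each atom of $\mu$ has mass at most $1$, so there is a finite $S\subseteq T'$ with $\theta\le\mu(S)\le2$. This gives (i).

Let $W$ be a set of finite diameter $w$. We claim that
\begin{equation}\label{eq:spread}
\sum_{a\in S:\ W\cap B(a,r_a)\ne\emptyset}\min\{\rho_a^u,w^u\}\le(1+2^{u+1})\,w^u.
\end{equation}
We may assume $w>0$. Fix $y\in W$ and consider an index $a$ in the sum. If $\rho_a>2w$, then $W\subseteq B(a,\rho_a)$. By disjointness there is at most one such $a$, and it contributes $w^u$. If $\rho_a\le2w$, then $r_a\le w$ and $a\in B(y,2w)$. By \eqref{eq:frost} these indices contribute at most $2(2w)^u$. This proves \eqref{eq:spread}.

Suppose that for every $a\in S$ the members of $\mathcal W$ meeting $B(a,r_a)$ have $u$-weight at least $\rho_a^u$. Then the sum of $\min\{\rho_a^u,|W|^u\}$ over these members is also at least $\rho_a^u$. Summing over $a$ and using \eqref{eq:spread} gives $\theta\le(1+2^{u+1})\sum_{W\in\mathcal W}|W|^u$. So (ii) holds with $\kappa^{-1}=2\cdot60^u(1+2^{u+1})$.
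\end{proof}

\subsection{Characterisation of faithfulness}

\begin{lemma}\label{lem:baire}
Let $\Phi$ be a Borel family and let $0<s<u<t$. Suppose that
\begin{enumerate}
\item[(a)] $\CC^u(F)=0$ whenever $\dim(F)\le s$, and
\item[(b)] $\CC^t(F)=0$ whenever $\dim(F)\le u$.
\end{enumerate}
Then $\X$ is a countable union of $(s,t)$-tame sets.
\end{lemma}

\begin{proof}
Suppose that $\X\notin\JJ$. By (b), every $\HH^u_\infty$-null set is in $\JJ$. Hence $h(E)>0$ whenever $E\notin\JJ$.

Countably many Borel subsets of a Polish space can be made clopen in a finer Polish topology \cite[Theorem 13.1 and Lemma 13.3]{Kec}. Apply this to $\X$ and the members of $\Phi$. We obtain a Polish topology $\tau$ on $\X$, finer than the metric topology, in which every member of $\Phi$ is clopen. Balls and diameters still refer to the original metric. Choose a countable base $\mathcal V$ of $\tau$ that is closed under $V\mapsto V\setminus U$ for $U\in\Phi$. List it as $V_1,V_2,\dots$, with each member occurring infinitely often.

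\emph{A set of small dimension.} If $h(V_m)>0$, let $\mathcal S_m$ be the collection of balls given by Lemma~\ref{lem:select} for $V_m$ and $\delta=2^{-m}$. Otherwise let $\mathcal S_m$ be empty. Put
\[
G_n=\bigcup_{m\ge n}\bigcup\mathcal S_m,\qquad F=\bigcap_nG_n.
\]
For $s'>s$, the $s'$-weight of $\mathcal S_m$ is at most $2^{s'+1}2^{-m(s'-s)}$, which is summable in $m$. So $\dim(F)\le s$. By (a), $F$ has a cover $\{U_i\}\subseteq\Phi$ with
\[
\sum_i|U_i|^u<\min\{1,\overline\CC(\X)\}.
\]
In particular $|U_i|^t\le|U_i|^u$ for all $i$. The set $P=\X\setminus\bigcup_iU_i$ is $\tau$-closed and disjoint from $F$. Also $P\notin\JJ$, since $\CC^t(\X\setminus P)<\overline\CC(\X)$.

\emph{Claim. If $O$ is $\tau$-open and $O\cap P\notin\JJ$, then $O\cap G_n\cap P\notin\JJ$ for every $n$.}

Choose $V\in\mathcal V$ with $V\subseteq O$ and $V\cap P\notin\JJ$. Choose $k$ with $\sum_{i>k}|U_i|^u<\kappa h(V\cap P)$. For some $m\ge n$ we have $V_m=V\setminus(U_1\cup\dots\cup U_k)$. This set contains $V\cap P$, so $h(V_m)\ge h(V\cap P)>0$. Apply Lemma~\ref{lem:select}(ii) to $\{U_i\}_{i>k}$. It gives a ball $B=B(a,r)\in\mathcal S_m$ such that the $U_i$ with $i>k$ that meet $B$ have $u$-weight, and hence $t$-weight, less than $r^s$. These sets cover $(V_m\cap B)\setminus P$. If $V_m\cap B\cap P$ were in $\JJ$, we would get $\overline\CC(V_m\cap B)<r^s$, although $B$ is $V_m$-heavy. Since $V_m\cap B\subseteq O\cap G_n$, the claim follows.

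\emph{The category argument.} Remove from $P$ every $\tau$-open set $O$ with $O\cap P\in\JJ$, and call the remainder $P'$. As $\tau$ has a countable base, $P\setminus P'\in\JJ$. So $P'$ is nonempty and $\tau$-closed, and a $\tau$-open set $O$ meets $P'$ exactly when $O\cap P\notin\JJ$. By the claim, each $G_n\cap P'$ is open and dense in the Polish space $(P',\tau)$. Baire's theorem gives a point of $F\cap P'$, contradicting $F\cap P=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:char}
For a Borel family $\Phi$ of covering sets over $\X$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is Hausdorff faithful.
\item There is $\varepsilon>0$ such that $\dim_\Phi(F)=\dim(F)$ whenever $\dim(F)<\varepsilon$.
\item For all $0<s<t$, the space $\X$ is a countable union of $(s,t)$-tame sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $0<s<t$. Choose $\lambda\in(0,1]$ with $\lambda t<\varepsilon$, and $u$ with $\lambda s<u<\lambda t$. By Lemma~\ref{lem:baire}, $\X$ is a countable union of $(\lambda s,\lambda t)$-tame sets. These are $(s,t)$-tame by \eqref{eq:power}, which proves (3).

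Assume (3), and let $\dim(F)<s<t$. For each $(s,t)$-tame $Y$, intersecting the members of an arbitrary cover of $F$ with $Y$ shows that $\CC^t(F\cap Y)\le\HH^s_\infty(F)=0$. Hence $\CC^t(F)=0$, and (1) follows.
\end{proof}

\section{Equivalence of Faithfulness on a Cone of Oracles}\label{sec:cone}

Condition (3) of Theorem~\ref{thm:char} is witnessed by countably many covers, which fit into one oracle. That oracle converts covers by balls into covers from $\Phi$, one ball at a time. The conversion therefore works in the presence of any further oracle.

\begin{lemma}\label{lem:cone}
If a Borel family $\Phi$ is Hausdorff faithful, then there is $A_0$ such that $\Phi$ is $A$-faithful for every $A\ge_TA_0$.
\end{lemma}

\begin{proof}
For all rationals $0<s<t$, use Theorem~\ref{thm:char} to write $\X=\bigcup_{j\in\N}Y_j^{s,t}$ with each $Y_j^{s,t}$ an $(s,t)$-tame set. Let $A_0$ encode:
\begin{itemize}
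\item for all such $s,t,j$ and each basic ball $D$ of radius $r$, a cover of $D\cap Y_j^{s,t}$ from $\Phi$ of $t$-weight at most $2(2r)^s$;
\item for each bounded $U\in\Phi$ and each rational $\eta>0$, a basic ball that contains $U$ and has radius at most $|U|+\eta$.
\end{itemize}
Let $A\ge_TA_0$ and $F\subseteq\X$, and let $0<s<t$ be rational.

Suppose that $(\mathcal D_k)$ is an $A$-effective $s$-null cover of $F$ by basic balls. Given $k$, enumerate the recorded cover of $D\cap Y_j^{s,t}$ for every $j$ and every $D\in\mathcal D_{k+j+1}$. The resulting list covers $F$ and has $t$-weight at most $\sum_j2\cdot2^{-k-j-1}=2^{-k}$. Hence $\cdim_\Phi^A(F)\le\cdim^A(F)$.

Conversely, take an $A$-effective $s$-null $\Phi$-cover of $F$. Replace the $i$th member of its $k$th list by the recorded ball for an $\eta$ with $\eta^s\le2^{-i-k}$. Since $(2|U|+2\eta)^s\le4^s(|U|^s+\eta^s)$, the new list has $s$-weight at most $4^s2^{1-k}$. Shifting the index $k$ gives $\cdim^A(F)\le\cdim^A_\Phi(F)$.
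\end{proof}

\begin{theorem}\label{thm:cone}
For a Borel family $\Phi$ of covering sets over $\X$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is Hausdorff faithful.
\item There is an oracle $A_0$ such that $\Phi$ is $A$-faithful for every $A\ge_TA_0$.
\item For every oracle $B$, there is $A\ge_TB$ such that $\Phi$ is $A$-faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cone} shows that (1) implies (2). Taking $A=A_0\oplus B$ shows that (2) implies (3). Assume (3). Given $F$, choose $A\ge_TA_F$ such that $\Phi$ is $A$-faithful. Then \eqref{eq:psp} gives $\dim_\Phi(F)=\cdim^A_\Phi(F)=\cdim^A(F)=\dim(F)$.
\end{proof}

\section{Equivalence of Faithfulness for Computable $\Qt$-Coverings}\label{sec:Q}

\subsection{$\Qt$-coverings of the unit interval}

\begin{definition}[see \cite{AKPT}]
Let $n_k\ge2$ be integers, and let $q_{k,i}>0$ for $k\in\N$ and $0\le i<n_k$. Assume that $\sum_iq_{k,i}=1$ for each $k$ and that $\prod_k\max_iq_{k,i}=0$. The cylinder of rank $0$ is $[0,1]$. The cylinders of rank $k$ are the closed intervals obtained by dividing each cylinder of rank $k-1$, from left to right, in the proportions $q_{k,0},\dots,q_{k,n_k-1}$. The family $\Phi$ of all cylinders is a \emph{$\Qt$-covering}.
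\end{definition}

We index cylinders by their digit strings. We call $\Phi$ \emph{computable} if $k\mapsto n_k$ is computable and the $q_{k,i}$ are uniformly computable reals. The computable Cantor coverings of \cite{NPA} are the case $q_{k,i}=1/n_k$. For the rest of this section, $\Phi$ is a computable $\Qt$-covering of $\X=[0,1]$.

A \emph{figure} is a finite union of cylinders, and a \emph{block} is a nonempty figure that is an interval. Figures have finite descriptions, from which inclusion between them is decidable. The increasing similarity between two cylinders of the same rank maps subcylinders to subcylinders. The image of a set under such a map is called a \emph{copy} of it.

\begin{lemma}\label{lem:basic}
Let $0<v\le1$, and let $\Delta$ be a cylinder.
\begin{enumerate}
\item[(a)] For $E\subseteq\Delta$, only cylinders contained in $\Delta$ are needed in the definition of $\CC^v(E)$. Hence copying with ratio $\theta$ multiplies $\CC^v$ by $\theta^v$, and
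\[
\CC^v(E)=\min\Big\{|\Delta|^v,\ \sum_{\Delta'}\CC^v(E\cap\Delta')\Big\},
\]
where $\Delta'$ ranges over the subcylinders of $\Delta$ of the next rank.
\item[(b)] Let $V$ be a union of cylinders of rank $j$. If $\CC^v(E\cap\Delta')=|\Delta'|^v$ for each of these cylinders $\Delta'$, then $\CC^v(E\cap V)=\CC^v(V)$.
\item[(c)] We have $\CC^v(\Delta)=|\Delta|^v$. For rational $v$, the content of a figure is uniformly computable, and finite covers with weight arbitrarily close to it can be found effectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Two cylinders are either nested or share at most an endpoint. In (a), a cylinder containing $\Delta$ can be replaced by $\Delta$, and the endpoints of $\Delta$ can be covered by arbitrarily small subcylinders. A cover by subcylinders either uses $\Delta$ or splits among the $\Delta'$. This proves (a).

For (b), take a cover of $E\cap V$. Suppose that a cylinder $\Delta'\subseteq V$ of rank $j$ lies in no member of the cover. The members inside $\Delta'$ then cover $E\cap\Delta'$ except possibly for two points, so their weight is at least $|\Delta'|^v$. Replace them by $\Delta'$. After all such replacements, the members of rank at most $j$ cover $V$, and the weight has not increased.

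The lengths in a cover of $\Delta$ sum to at least $|\Delta|$, so $\CC^v(\Delta)=|\Delta|^v$ by \eqref{eq:power}. The preceding paragraph with $E=V$ now shows that $\CC^v(V)$ is a minimum over the finitely many covers by cylinders of rank at most $j$. This proves (c).
\end{proof}

\subsection{Construction of a witness to non-faithfulness}

The next two lemmas are effective counterparts of Lemmas~\ref{lem:select} and~\ref{lem:baire}.

\begin{lemma}\label{lem:thin}
Let $0<v\le1$. Every finite collection $\EE$ of blocks has a subcollection $\mathcal S$ such that
\[
\sum_{I\in\mathcal S}\CC^v(I)\le2\qquad\text{and}\qquad\CC^v\Big(\bigcup\mathcal S\Big)\ge\frac1{12}\,\CC^v\Big(\bigcup\EE\Big).
\]
\end{lemma}

\begin{proof}
Among three intervals with a common point, one lies in the union of the other two. So we may assume that no point belongs to more than two members of $\EE$. Choose a maximal $\mathcal S\subseteq\EE$ such that
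\[
\sum_{I\in\mathcal S,\ I\subseteq\Delta}\CC^v(I)\le2|\Delta|^v\qquad\text{for every cylinder }\Delta.
\]
Put $M=\sum_{I\in\mathcal S}\CC^v(I)$. Taking $\Delta=[0,1]$ gives $M\le2$.

By maximality, each $J\in\EE\setminus\mathcal S$ lies in a cylinder $\Delta$ for which the displayed sum exceeds $2|\Delta|^v-\CC^v(J)\ge|\Delta|^v$. Choose one such cylinder for each $J$, and keep those that are maximal under inclusion. They have disjoint interiors, so their $v$-weight is at most $M$. Hence $\CC^v(\bigcup\EE)\le2M$.

A block that meets a cylinder $\Delta$ without lying in it contains an endpoint of $\Delta$. There are at most four such blocks in $\mathcal S$, so $\sum_{I\in\mathcal S}\CC^v(I\cap\Delta)\le6|\Delta|^v$. Summing over a cover of $\bigcup\mathcal S$ gives $M\le6\,\CC^v(\bigcup\mathcal S)$.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $0<\sigma<v\le1$ be rational. Suppose that for every nonempty figure $V$ and every $\varepsilon>0$, there is a finite collection $\mathcal S$ of blocks contained in $V$, with $\sigma$-weight less than $\varepsilon$ and with $\CC^v(\bigcup\mathcal S)>\CC^v(V)/13$. Then some $F\subseteq[0,1]$ has $\cdim(F)\le\sigma$ and $\dim_\Phi(F)\ge v$.
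\end{lemma}

\begin{proof}
List the nonempty figures computably as $V_1,V_2,\dots$, each infinitely often. By Lemma~\ref{lem:basic}(c), a search finds a collection $\mathcal S_m$ as in the hypothesis for $V_m$ and $\varepsilon=2^{-m}$. Let $F$ be the set of points that lie in $\bigcup\mathcal S_m$ for infinitely many $m$. The lists $\bigcup_{m>k}\mathcal S_m$, with their blocks slightly enlarged to rational intervals, show that $\cdim(F)\le\sigma$.

We show that $\CC^v(F)\ge1$. Let $\{U_i\}\subseteq\Phi$ have $v$-weight less than $1$, and put $P=[0,1]\setminus\bigcup_iU_i$. Then $\CC^v(P)>0$. We find a point of $F\cap P$.

Let $I$ be a block with $c=\CC^v(I\cap P)>0$. Take any $k$ large enough that $\sum_{i>k}|U_i|^v<c/26$, and put $O=I\setminus(U_1\cup\dots\cup U_k)$. A cylinder that meets $O$ without lying in it contains an endpoint of one of $I,U_1,\dots,U_k$. So there are at most $4(k+1)$ such cylinders of each rank. For large $j$, the union $V$ of the cylinders of rank $j$ inside $O$ therefore has $\CC^v(V)\ge c/2$. For any $m$ with $V_m=V$, we get
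\[
\CC^v\Big(\bigcup\mathcal S_m\Big)>\frac c{26}>\sum_{i>k}|U_i|^v.
\]
Hence some $I'\in\mathcal S_m$ has $\CC^v(I'\cap P)>0$. This block lies in $I$ and misses $U_1,\dots,U_k$.

Start from $[0,1]$ and repeat this step, with $k$ and $m$ tending to infinity. The nested compact blocks so obtained have a common point, which lies in $F\cap P$.
\end{proof}

\subsection{Equivalence of faithfulness}

We collect the intervals that are expensive to cover, together with their copies. Either these sets have full content in every cylinder infinitely often, and Lemma~\ref{lem:witness} applies, or their content at a larger exponent decays at a computable rate. The first alternative is in the spirit of Falconer's large intersection classes \cite{Fal}.

\begin{lemma}\label{lem:dichotomy}
If $\dim_\Phi(F)\le\cdim(F)$ for every $F\subseteq[0,1]$, then $\Phi$ is $A$-faithful for every $A$.
\end{lemma}

\begin{proof}
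Cylinders have computable endpoints, so $\cdim^A(F)\le\cdim^A_\Phi(F)$. The covers by all cylinders of one rank show that $\cdim^A_\Phi(F)\le1$. It therefore suffices to fix rationals $0<s<t<1$, and to convert an $A$-effective $s$-null cover of $F$ by dyadic intervals into an $A$-effective $t$-null $\Phi$-cover. Fix a rational $s'\in(s,t)$, and put $v=t/2$.

\emph{Step 1: expensive pieces.} Compute ranks $j_1<j_2<\cdots$ such that all cylinders of rank $j_n$ have length less than $2^{-n}$. Let $\ell_n$ be the least of their lengths. Compute positive integers $p_1<p_2<\cdots$ with $2\cdot2^{-p_n(s'-s)}<\ell_n$. A dyadic interval $D$ has \emph{stage} $n$ if $2^{-p_{n+1}}<|D|\le2^{-p_n}$.

For $D$ of stage $n$, compute a block that contains $D$ and has length at most $2|D|$. This length is less than $\ell_n$. So we can cut the block into at most two blocks, each inside a cylinder of rank $j_n$. Call these the \emph{pieces} of $D$. Using Lemma~\ref{lem:basic}(c), label each piece $I$ computably as \emph{cheap} or \emph{expensive}, in such a way that
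\[
I\text{ cheap}\ \Longrightarrow\ \CC^t(I)<2|D|^s,\qquad I\text{ expensive}\ \Longrightarrow\ \CC^t(I)>|D|^s.
\]
Let $\EE_n$ consist of the copies, in all cylinders of rank $j_n$, of the expensive pieces of all intervals of stage $n$. The figure $E_n=\bigcup\EE_n$ is computable from $n$.

Let $I'\in\EE_n$ be a copy, with ratio $\theta$, of an expensive piece of $D$. Then $\theta\ge\ell_n$, so $\theta^{t-s'}\ge\ell_n>2|D|^{s'-s}$. It follows that
\[
\CC^t(I')>\theta^t|D|^s>2(\theta|D|)^{s'}\ge|I'|^{s'}.
\]
By \eqref{eq:power},
\begin{equation}\label{eq:expensive}
\CC^v(I')>|I'|^{s'/2}\qquad\text{for all }I'\in\EE_n.
\end{equation}

\emph{Step 2: the dichotomy.} For $j\le j_n$, the sets $E_n\cap\Delta$ with $\Delta$ of rank $j$ are copies of one another, up to endpoints. So
\[
c_j(n)=\CC^v(E_n\cap\Delta)/|\Delta|^v\in[0,1]
\]
does not depend on the choice of $\Delta$. We claim that there is $j$ such that $c_j(n)<1$ for all large $n$.

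Suppose not, and fix a rational $\sigma\in(s'/2,v)$. Let $V$ be a nonempty figure, written as a union of cylinders of some rank $j$. There are infinitely many $n$ with $c_j(n)=1$. For these $n$, Lemma~\ref{lem:basic}(b) gives $\CC^v(E_n\cap V)=\CC^v(V)$. The members of $\EE_n$ contained in $V$ cover $E_n\cap V$ except for finitely many points. Apply Lemma~\ref{lem:thin} to them. By \eqref{eq:expensive}, the resulting collection $\mathcal S$ satisfies
\[
\CC^v\Big(\bigcup\mathcal S\Big)\ge\frac{\CC^v(V)}{12},\qquad\sum_{I\in\mathcal S}|I|^\sigma\le2\cdot2^{-n(\sigma-s'/2)}.
\]
Lemma~\ref{lem:witness} now gives a set $F'$ with $\cdim(F')\le\sigma<v\le\dim_\Phi(F')$, contrary to the hypothesis. This proves the claim.

\emph{Step 3: decay.} Fix $j$ and $n_0$ such that $j\le j_{n_0}$ and $c_j(n)<1$ for all $n\ge n_0$. Let $L$ be an integer exceeding the $v$-weight of the cylinders of rank $j$. Let $n\ge n_0$. For $k<j_n$, Lemma~\ref{lem:basic}(a) gives
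\[
c_k(n)=\min\Big\{1,\ c_{k+1}(n)\sum_iq_{k+1,i}^v\Big\}.
\]
Since $\sum_iq_{k+1,i}^v\ge1$, the inequality $c_k(n)<1$ implies $c_{k+1}(n)<1$. So the minimum equals its second term for all $j\le k<j_n$. Therefore
\[
\sum_{\Delta\text{ of rank }j_n}\CC^v(E_n\cap\Delta)=\sum_{\Delta\text{ of rank }j}\CC^v(E_n\cap\Delta)<L.
\]
By Lemma~\ref{lem:basic}(a), $E_n$ has a cover of $v$-weight less than $L$ by cylinders of length less than $2^{-n}$. As $t=2v$, we obtain $\CC^t(E_n)<L2^{-nv}$.

\emph{Step 4: conversion of covers.} Let $(\mathcal D_k)$ be an $A$-effective $s$-null cover of $F$ by dyadic intervals. Given $m\ge n_0$, put $k=\max\{m,p_m\}$. Every $D\in\mathcal D_k$ has stage at least $m$. For each cheap piece of each $D\in\mathcal D_k$, enumerate a cover of $t$-weight less than $2|D|^s$. For each $n\ge m$, enumerate a cover of $E_n$ of $t$-weight less than $L2^{-nv}$. All these covers can be found by Lemma~\ref{lem:basic}(c). Together they cover $F$, because an expensive piece of stage $n$ lies in $E_n$. Their total $t$-weight is at most
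\[
4\cdot2^{-m}+L\sum_{n\ge m}2^{-nv},
\]
which tends to $0$ computably. Hence $F$ has an $A$-effective $t$-null $\Phi$-cover.
\end{proof}

\begin{theorem}\label{thm:Q}
For a computable $\Qt$-covering $\Phi$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ is Hausdorff faithful.
\item $\Phi$ is constructively faithful.
\item $\Phi$ is $A$-faithful for some oracle $A$.
\item $\Phi$ is $A$-faithful for every oracle $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (1), we have $\dim_\Phi(F)=\dim(F)\le\cdim(F)$ for all $F$. Under (3), we have $\dim_\Phi(F)\le\cdim_\Phi^A(F)=\cdim^A(F)\le\cdim(F)$. So each of them implies (4), by Lemma~\ref{lem:dichotomy}. Clearly (4) implies (2), and (2) implies (3). Finally, (4) implies (1) by \eqref{eq:psp}.
\end{proof}

\section{Failure of the Equivalence for General Computable Coverings}\label{sec:counter}

The non-faithful examples in \cite{AILT,NPA} are obtained by fixing a long run of digits between two consecutive scales of the covering. We use the same device, but we make the missing scales depend on the point. A $\Pi^0_2$ class will specify the points at which infinitely many scales are missing.

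\subsection{Dyadic nets from $\Pi^0_2$ classes}

Fix $d\ge1$, and let $\Gamma=\{0,1\}^d$. Dyadic cubes in $\R^d$ are half-open in this section. A cube of \emph{level} $n\ge0$ has side $2^{-n}$. Its \emph{address} is the word in $\Gamma^n$ that describes its integer translate in $[0,1)^d$. The addresses of the cubes containing a point are the prefixes of its \emph{expansion} in $\Gamma^\infty$. Put
\[
m_k=(3k)!,\qquad a_k=(3k+1)!,\qquad b_k=(3k+2)!\qquad(k\in\N),
\]
and $b_0=0$. Then $m_k<a_k<b_k<m_{k+1}$, with $a_k=o(b_k)$ and $b_{k-1}=o(m_k)$.

\begin{definition}
A \emph{computable dyadic net} is a decidable family of dyadic cubes that contains all cubes of the levels $0,m_1,m_2,\dots$, taken with a computable enumeration.
\end{definition}

Such a net is a Borel family with computable diameters. It is also layerwise in the sense of \cite{NPA}, if its cubes are grouped by the number of members that contain them.

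Let $N=\bigcap_{i\in\N}G_i\subseteq\Gamma^\infty$ be a $\Pi^0_2$ class, with the $G_i$ uniformly effectively open. For a word $w$ of length $m_k$, let $g(w)$ be the largest $i\in\{0,\dots,k\}$ such that a prefix of $w$ is enumerated into each of $G_1,\dots,G_i$ within $k$ steps. Call $w$ \emph{marked} if $k\ge2$ and $g(w)>g(w\restr m_{k-1})$. Along any sequence $g$ is nondecreasing, and it is unbounded exactly along the members of $N$. Thus
\begin{equation}\label{eq:marks}
X\in N\iff X\restr m_k\text{ is marked for infinitely many }k.
\end{equation}
A word $w$ of length $n$ is \emph{allowed} unless, for some $k$, we have $m_k<n<m_{k+1}$ and $w\restr m_k$ is marked. The cubes with allowed addresses form a computable dyadic net $\Phi_N$. Let $\widehat N$ be the set of points of $\R^d$ whose expansion lies in $N$.

\begin{lemma}\label{lem:net}
Let $\Phi=\Phi_N$. For every oracle $B$ and every $F\subseteq\R^d$,
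\[
\cdim^B(F)\le\cdim^B_\Phi(F)\le d.
\]
If $F\cap\widehat N=\emptyset$, then $\cdim^B_\Phi(F)=\cdim^B(F)$ and $\dim_\Phi(F)=\dim(F)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\Phi$ is a computable list of dyadic cubes. For rational $s>d$, the cubes of level $m_k$ in a unit cube have $s$-weight $d^{s/2}2^{(d-s)m_k}$, which tends to $0$ computably. Using larger and larger $k$ for successive unit cubes gives the second inequality.

Suppose that $F\cap\widehat N=\emptyset$, and let $(\mathcal D_k)$ be an $s$-null cover of $F$ by dyadic cubes. By \eqref{eq:marks}, all sufficiently small dyadic cubes around a given point of $F$ belong to $\Phi$. So the lists $\Phi\cap\bigcup_{i>k}\mathcal D_i$ form an $s$-null $\Phi$-cover of $F$. It is $B$-effective if $(\mathcal D_k)$ is.
\end{proof}

Fix a hyperarithmetical oracle $A$. Choose $H\subseteq\N$ such that $A'\le_TH$ and $\{H\}$ is a $\Pi^0_2$ class. This is possible because the iterated jumps along computable ordinals are $\Pi^0_2$ singletons \cite[Chapter II]{Sacks}. The conjecture of \cite{NPA} concerns only $A=\emptyset$, where $H=\emptyset'$ will do. Put
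\[
\mathcal K=\{X\in\Gamma^\infty: X(m_k)=(H(k),\dots,H(k))\text{ for all }k\in\N\}.
\]
This is a $\Pi^0_2$ class, and $H$ can be read uniformly from any of its members. As $H$ is not computable, every member contains the zero digit infinitely often. So every member is the expansion of a point of $[0,1)^d$, and we identify the two.

\subsection{Constructive faithfulness without Hausdorff faithfulness}

Here we remove scales infinitely often only at points of full constructive dimension. Constructive dimension cannot detect this, but Hausdorff dimension can.

\begin{lemma}\label{lem:ex1}
There is a computable dyadic net $\Phi$ that is $B$-faithful for every $B\le_TA$, together with a set $F$ such that $\dim(F)=0$ and $\dim_\Phi(F)=d$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure on $\mathcal K$ under which the digits outside the positions $m_k$ are independent and uniform. Every prefix of length $n$ of a member of $\mathcal K$ has measure $2^{-e(n)}$, where
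\[
e(n)=d\big(n-\#\{k:m_k<n\}\big)=dn-o(n).
\]
Let
\[
N=\{X\in\mathcal K: K^H(X\restr n)\ge e(n)-1\text{ for all }n\},\qquad\Phi=\Phi_N.
\]
The class $N$ is $\Pi^0_2$, because the complexity condition becomes $\Pi^0_1$ when the oracle is read from $X$. By Kraft's inequality, $\nu(\mathcal K\setminus N)\le\sum_w2^{-K^H(w)-1}\le1/2$.

Let $B\le_TA$. Every point of $\widehat N$ has $\cdim^B$ equal to $d$. By Lemma~\ref{lem:net}, both $\cdim^B$ and $\cdim^B_\Phi$ equal $d$ on sets that meet $\widehat N$, and they agree on sets that do not. So $\Phi$ is $B$-faithful.

Now let $Y$ and $Z$ be independent with law $\nu$. Define $X=X(Y,Z)$ from left to right by
\[
X(i)=\begin{cases}Z(i)&\text{if $a_k\le i<b_k$ and $X\restr m_k$ is marked, for some $k$,}\\ Y(i)&\text{otherwise.}\end{cases}
\]
The source of each digit is determined by the earlier digits, so $X$ has law $\nu$. By Fubini's theorem we can fix $Z$ so that the law $\mu$ of $X(Y,Z)$ satisfies $\mu(N)\ge1/2$. Let $F$ be the set of members of $N$ that agree with $Z$ on $[a_k,b_k)$ for infinitely many $k$. By \eqref{eq:marks}, $\mu(F)\ge1/2$.

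The points of $[0,1)^d$ that agree with $Z$ on $[a_k,b_k)$ lie in $2^{da_k}$ cubes of level $b_k$. Since $\sum_k2^{da_k-sb_k}<\infty$ for every $s>0$, we have $\dim(F)=0$.

Let $w$ be an allowed word of length $n$, with $m_k\le n<m_{k+1}$. Either $n=m_k$ or $w\restr m_k$ is unmarked. In both cases, if $X(Y,Z)$ begins with $w$, then $Y$ agrees with $w$ on $[b_{k-1},n)$. So the cube in $[0,1)^d$ with address $w$ has $\mu$-measure at most
\[
2^{-d(n-b_{k-1}-1)}=2^{-dn+o(n)}.
\]
For each $t<d$, it follows that $\mu(U)\le|U|^t$ for all sufficiently small $U\in\Phi$. A cover of $F$ by such cubes has $t$-weight at least $1/2$. Hence $\dim_\Phi(F)=d$.
\end{proof}

\subsection{Hausdorff faithfulness without constructive faithfulness}

This time we remove scales infinitely often only on a set of $\Phi$-dimension zero, whose points nevertheless have complex prefixes.

\begin{lemma}\label{lem:ex2}
There is a Hausdorff faithful computable dyadic net $\Phi$, together with a point $x$ such that $\cdim(x)=0$ and $\cdim^A_\Phi(x)=d$.
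\end{lemma}

\begin{proof}
Take $R\in\Gamma^\infty$ with $R\le_TA'$ and $K^A(R\restr n)\ge dn-O(1)$. For example, read Chaitin's $\Omega^A$ in groups of $d$ bits \cite{DH}. Let $N$ consist of those $X\in\mathcal K$ that agree with $R$ at every position outside $\bigcup_k(\{m_k\}\cup[a_k,b_k))$. A fixed Turing functional computes $R$ from $H$, and $H$ can be read from $X$. So $N$ is $\Pi^0_2$. Put $\Phi=\Phi_N$.

The members of $N$ have at most $2^{db_{k-1}}$ different prefixes of length $m_k$, and all words of this length are allowed. Hence $\dim_\Phi(\widehat N)=0$. By Lemma~\ref{lem:net}, every $F$ satisfies
\[
\dim_\Phi(F)=\dim_\Phi(F\setminus\widehat N)=\dim(F\setminus\widehat N)\le\dim(F).
\]
So $\Phi$ is Hausdorff faithful.

Define $X\in N$ from left to right. Fill $[a_k,b_k)$ with zeros if $X\restr m_k$ is marked, and with the corresponding digits of $R$ otherwise. Let $x\in[0,1)^d$ have expansion $X$. By \eqref{eq:marks}, the first case occurs for infinitely many $k$. For these $k$ we have $K(X\restr b_k)\le da_k+O(\log b_k)$. Thus $\cdim(x)=0$.

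If $X\restr n$ is allowed and $m_k\le n<m_{k+1}$, then $X\restr n$ and $R\restr n$ can differ only below $b_{k-1}$ and at $m_k$. Therefore
\begin{equation}\label{eq:complex}
K^A(X\restr n)\ge dn-o(n)\qquad\text{along the allowed prefixes of }X.
\end{equation}
Suppose that $x$ has an $A$-effective $s$-null $\Phi$-cover, with $s$ rational. The addresses $w$ occurring in all its lists form an $A$-computably enumerable set with $\sum_w2^{-s\,\mathrm{length}(w)}\le1$. By the Kraft--Chaitin theorem \cite{DH}, they satisfy $K^A(w)\le s\,\mathrm{length}(w)+O(1)$. Infinitely many of them are allowed prefixes of $X$, so \eqref{eq:complex} forces $s\ge d$.
\end{proof}

Lemmas~\ref{lem:ex1} and~\ref{lem:ex2} together give the following theorem.

\begin{theorem}\label{thm:counter}
For every $d\ge1$ and every hyperarithmetical $A$, there are computable dyadic nets $\Phi_1$ and $\Phi_2$ over $\R^d$ with the following properties.
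\begin{enumerate}
\item $\Phi_1$ is $B$-faithful for every $B\le_TA$, but some set $F$ has $\dim(F)=0$ and $\dim_{\Phi_1}(F)=d$.
\item $\Phi_2$ is Hausdorff faithful, but some point $x$ has $\cdim^B(x)=0$ and $\cdim^B_{\Phi_2}(x)=d$ for every $B\le_TA$.
\end{enumerate}
In particular, both implications of Conjecture~1 of \cite{NPA} are false.
\end{theorem}

So the oracles in Theorem~\ref{thm:cone} cannot be omitted, and no single hyperarithmetical $A_0$ serves for all computable dyadic nets.

\begin{remark}
The net $\Phi_2$ also shows that the countable decomposition in Theorem~\ref{thm:char} is needed. Let $0<s<t<d$, let $X\restr m_k$ be marked, and let $D$ be the cube of level $b_k$ that contains $x$. Every member of $\Phi_2$ meeting $D$ has level at most $m_k$ or at least $m_{k+1}$. Comparing volumes in the second case gives
\[
\CC^t(D)\ge\min\big\{2^{-tm_k},\ 2^{(d-t)m_{k+1}-db_k}\big\},
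\]
which exceeds $|D|^s$ for large $k$. Thus no neighbourhood of $x$ is $(s,t)$-tame, although $\Phi_2$ is Hausdorff faithful.
\end{remark}

\section{Open Problems}

\begin{enumerate}
\item For each individual Hausdorff faithful computable dyadic net, can the oracle $A_0$ in Theorem~\ref{thm:cone} be chosen hyperarithmetical?
\item Does Theorem~\ref{thm:Q} extend to $\Qt$-expansions with infinite digit sets?
\item Torbin and Vasylenko \cite{TV} conjecture a criterion for the Hausdorff faithfulness of $\Qt$-coverings, which we do not address. Is it correct? By Theorem~\ref{thm:Q}, any such criterion also decides constructive faithfulness in the computable case.
\item Do Theorems~\ref{thm:char} and~\ref{thm:cone} have analogues for packing dimension and constructive strong dimension?
\end{enumerate}

\end{document}
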